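# Lipschitz Stability and Parametric Rates for Entropic Optimal Transport without a Bounded Dynamic Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropic optimal transport is often used with a small regularization parameter $\varepsilon$, on data that are clustered or unbounded. The known parametric rates for the optimal coupling then have constants exponential in $1/\varepsilon$, or require connectivity or convexity assumptions on the marginals. Bounds free of these restrictions have slower rates. We remove this trade-off. The coupling is Lipschitz in its marginals, with a constant proportional to a covering number $N$ of either one of the two spaces. Its plug-in estimator has $L^1$ error $O(N^{3/2}/\sqrt n)$. Both bounds are sharp. For sub-Gaussian marginals, the entropic map is estimated in $L^1$ at rate $n^{-1/2}$ up to logarithms, while for small $\varepsilon$ no estimator attains the parametric rate in $L^2$. We also prove a central limit theorem for unbounded costs under square-integrability alone. The proofs adapt the proxy functions that Bong and Rinaldo introduced for the Bradley-Terry-Luce model.

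## 1. Introduction

Entropic optimal transport (EOT) adds a relative entropy penalty of strength $\varepsilon$ to the transport problem (Cuturi, 2013). Applications such as domain adaptation and trajectory inference need the optimal coupling itself, computed from samples. It is therefore important to know how that coupling responds to errors in its marginals.

The usual analysis relies on strong concavity of the dual problem. The modulus of concavity can be exponentially small in $\|c\|_\infty/\varepsilon$, where $c$ is the cost, and it can vanish when $c$ is unbounded. Arguments that avoid strong concavity give constants polynomial in $1/\varepsilon$, but lose a square root in the rate. To our knowledge, it has remained open whether the parametric rate and a polynomial constant hold together for general marginals. For unbounded sub-Gaussian marginals, the rate itself has been open.

Bong and Rinaldo (2022) faced a similar obstacle in the Bradley-Terry-Luce (BTL) model, whose likelihood flattens as the range of the scores grows. They apply a monotone scalar *proxy* to each coordinate of the error, and they control the proxy through the Fisher information, which is a graph Laplacian. The EOT dual has the same structure, with $\|c\|_\infty/\varepsilon$ as its dynamic range. Their proxy still needs a spectral gap. Our main new step is to choose the proxy as a staircase adapted to the error, which removes that need.

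The paper has three contributions.

- In Section 3 we prove that the coupling is Lipschitz in its marginals, in total variation and in $W_1$. In fixed dimension the constants are polynomial in $1/\varepsilon$, and the marginals are arbitrary.
- In Section 4 we obtain the rate $N^{3/2}/\sqrt n$ for the density, for bounded functionals and for the entropic map. We also prove, without bounded costs, the central limit theorem conjectured by Harchaoui et al. (2024).
- In Section 5 we show that both powers of $N$ are sharp, and that $L^1$ cannot be replaced by $L^2$.

**Recent Related Work.** The optimal *value* is well understood (Genevay et al., 2019; Mena and Niles-Weed, 2019). For couplings and maps, the closest results are those of Rigollet and Stromme (2025), Stromme (2023) and Werenski et al. (2023). Stability is studied by Eckstein and Nutz (2022), Deligiannidis et al. (2024), Chiarini et al. (2024) and Divol et al. (2025). We compare these with our bounds after each result.

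**Notation.** For a signed measure, $\|\cdot\|$ is the total variation norm. The marginals of a measure $A$ on $\mathcal X\times\mathcal Y$ are $A_X$ and $A_Y$. We write $t_\pm=\max(\pm t,0)$ and set $\operatorname{sgn}0=0$. The symbol $C$ denotes universal constants.

## 2. The Entropic Optimal Transport Model

Let $\mathcal X,\mathcal Y$ be standard Borel spaces and let $c:\mathcal X\times\mathcal Y\to[0,\infty)$ be measurable. We consider probability measures $\mu,\nu$ with $c\in L^1(\mu\otimes\nu)$. Among their couplings, the objective
$$\int c\,d\pi+\varepsilon\,\mathrm{KL}(\pi\,\|\,\mu\otimes\nu)$$
has a unique minimizer $\pi$. Its density with respect to $\mu\otimes\nu$ is
$$p(x,y)=e^{(f(x)+g(y)-c(x,y))/\varepsilon},$$
with real-valued $f\in L^1(\mu)$ and $g\in L^1(\nu)$ (Nutz, 2021, Section 4).

The data are independent samples $x_1,\dots,x_n\sim\mu$ and $y_1,\dots,y_n\sim\nu$, with empirical measures $\mu_n,\nu_n$. Let $\hat\pi,\hat p,\hat f,\hat g$ be the solution for $(\mu_n,\nu_n)$. When $\mathcal Y\subset\mathbb R^d$, the entropic map and its estimator (Pooladian and Niles-Weed, 2021) are
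$$T(x)=\int y\,p(x,y)\,d\nu(y),\qquad \hat T(x)=\frac{\sum_j y_j\,e^{(\hat g(y_j)-c(x,y_j))/\varepsilon}}{\sum_j e^{(\hat g(y_j)-c(x,y_j))/\varepsilon}}.$$

Call a finite measure $A$ *Gibbs* if it has density $e^{(F(x)+H(y)-c(x,y))/\varepsilon}$ with respect to a product of finite measures, for some real-valued $F,H$. A *rescaling* of $A$ is a finite measure $B=e^{u(x)-v(y)}A$ with real-valued $u,v$. For example, $\hat\pi$ is a rescaling of $p\cdot(\mu_n\otimes\nu_n)$. Comparing these two measures is an idea of Rigollet and Stromme (2025).

For a nondecreasing $G$, the difference $G(u(x))-G(v(y))$ never has the opposite sign to $e^{u(x)-v(y)}-1$. Hence, if $G$ is bounded or the supports are finite,
$$\int|G(u)-G(v)|\,d|B-A|=\int G(u)\,d(B_X-A_X)-\int G(v)\,d(B_Y-A_Y).\tag{1}$$
The left side is a nonlinear form of the Laplacian energy $\int(u-v)^2dA$, which plays the role of the BTL Fisher information. All our upper bounds start from (1).

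## 3. Stability of the Coupling under Arbitrary Marginals

We measure complexity by the number of pieces into which one space must be cut before the cost looks additive at scale $\varepsilon$.

**Condition 3.1.** The rectangle $\mathcal X_0\times\mathcal Y_0$ *has $N$ cells* if $\mathcal X_0$ has a measurable partition $C_1,\dots,C_N$ such that
$$|c(x,y)-c(x',y)-c(x,y')+c(x',y')|\le\varepsilon$$
whenever $x,x'$ lie in the same cell and $y,y'\in\mathcal Y_0$.

If $c$ is $L$-Lipschitz in $x$, any partition into sets of diameter at most $\varepsilon/(2L)$ works. By symmetry one may partition $\mathcal Y_0$ instead, except in Theorem 4.1(c). The next inequality is the core of the paper; it is proved in Appendix A.1.

**Theorem 3.2.** Suppose that $\mathcal X\times\mathcal Y$ has $N$ cells. If $A$ is Gibbs and $B$ is a rescaling of $A$, then
$$\|B-A\|\le12N\big(\|B_X-A_X\|+\|B_Y-A_Y\|\big).$$

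The potentials $u,v$ may be arbitrarily large here. The proof applies (1) to a staircase with one step at the median of $u$ on each cell. This proxy is bounded by $N$ whatever the range of $u$.

**Theorem 3.3.** Let $\pi$ and $\pi'$ be the optimal couplings of $(\mu,\nu)$ and $(\mu',\nu')$.

(a) If $\mathcal X\times\mathcal Y$ has $N$ cells, then
$$\|\pi-\pi'\|\le37N\big(\|\mu-\mu'\|+\|\nu-\nu'\|\big).$$

(b) Let $\mathcal X,\mathcal Y$ be compact metric spaces of diameter at most $D$, and let $c$ be $L$-Lipschitz for the sum metric on $\mathcal X\times\mathcal Y$. If $\mathcal X$ has a Borel partition into $N$ sets of diameter at most $\varepsilon/(2L)$, then
$$W_1(\pi,\pi')\le\Big(1+\frac{131\,DLN}{\varepsilon}\Big)\big(W_1(\mu,\mu')+W_1(\nu,\nu')\big).$$

### 3.1 Comparison to Existing Results

**Lipschitz costs.** In the setting of part (b), Deligiannidis et al. (2024) prove a Lipschitz bound with a constant exponential in $\|c\|_\infty/\varepsilon$. Eckstein and Nutz (2022) have a polynomial constant, but Hölder exponent $1/2$. For $\mathcal X\subset\mathbb R^d$, our bound is Lipschitz with constant $O_d((1+DL/\varepsilon)^{d+1})$.

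**Perturbations measured in $W_2$.** Divol et al. (2025) and Chiarini et al. (2024) obtain polynomial constants for perturbations measured in $W_2$. Moving mass $t$ between separated clusters has size of order $\sqrt t$ in $W_2$, and of order $t$ in our distances. Sampling produces perturbations of exactly this kind.

**Finite spaces.** When every cell is a point, Theorem 3.2 reflects the classical fact that a potential flow splits into simple paths (Rockafellar, 1984). Testing with level sets is also classical. What is new is that cells of positive diameter can replace points, through the median comparison in Appendix A.1.

## 4. Estimation of the Coupling without Bounded Costs

For estimation, Condition 3.1 is needed only on a rectangle that carries most of the mass.

**Theorem 4.1.** Suppose that $\mathcal X_0\times\mathcal Y_0$ has $N$ cells and that $\mu(\mathcal X_0^c)+\nu(\mathcal Y_0^c)\le n^{-3}$.

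(a) The density satisfies
$$\mathbb E\int|\hat p-p|\,d(\mu_n\otimes\nu_n)\le C\,\frac{N^{3/2}}{\sqrt n}.$$

(b) For every measurable $\varphi$ with $|\varphi|\le1$,
$$\mathbb E\Big|\int\varphi\,d(\hat\pi-\pi)\Big|\le C\,\frac{N^{3/2}}{\sqrt n}.$$

(c) If $\mathcal Y\subset\mathbb R^d$, $|y|\le R$ on $\mathcal Y_0$, and $\int|y|^2d\nu\le R^2$, then
$$\mathbb E\int|\hat T-T|\,d\mu\le CR\,\frac{N^{3/2}}{\sqrt n}.$$

Call $\mu$ *$\sigma$-sub-Gaussian* if $\int e^{|x|^2/\sigma^2}d\mu\le2$.

**Corollary 4.2.** Let $c(x,y)=|x-y|^2/2$ on $\mathbb R^d$. Suppose either that both marginals are supported in the ball of radius $R$ about the origin, or that both are $\sigma$-sub-Gaussian and $R^2=\sigma^2\log(4n^3)$. Then all of Theorem 4.1 holds with $N\le(1+8R^2/\varepsilon)^d$. In particular, in the sub-Gaussian case, for every $\varepsilon>0$,
$$\mathbb E\int|\hat T-T|\,d\mu\le C\sigma\sqrt{\frac{\log(4n^3)}{n}}\Big(1+\frac{8\sigma^2\log(4n^3)}{\varepsilon}\Big)^{3d/2}.$$

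Our last upper bound gives the exact limit law. It uses the original proxy of Bong and Rinaldo,
$$h(t)=\operatorname{sgn}(t)\big(\sqrt{1+|t|}-1\big).$$
Let $(Pb)(x)=\int p(x,y)b(y)\,d\nu(y)$, and let $P^*$ be the adjoint of $P$.

**Theorem 4.3.** Fix $\mu,\nu,c,\varepsilon$ and a function $\varphi$. Suppose that $p$ and $\varphi p$ belong to $L^2(\mu\otimes\nu)$, and put $\theta=\int\varphi\,d\pi$. There are unique mean-zero $a\in L^2(\mu)$ and $b\in L^2(\nu)$ such that
$$a+Pb=\int\varphi p\,d\nu-\theta,\qquad P^*a+b=\int\varphi p\,d\mu-\theta.\tag{2}$$
Moreover,
$$\sqrt n\Big(\int\varphi\,d\hat\pi-\theta\Big)=\frac1{\sqrt n}\sum_{i=1}^n\big(a(x_i)+b(y_i)\big)+o_P(1).$$
Hence the left side converges in law to a centered Gaussian with variance $\|a\|_2^2+\|b\|_2^2$.

### 4.1 Comparison to Existing Results

**Bounded supports.** Rigollet and Stromme (2025) obtain parametric, dimension-free rates with constants exponential in $1/\varepsilon$. Stromme (2023) replaces these constants by covering numbers. His rate in the loss of Theorem 4.1(a) is $n^{-1/4}$, and he recovers the parametric rate under additional assumptions, such as a regular density on a connected manifold. Theorem 4.1 gives $n^{-1/2}$ without them, and is the better bound once $n$ exceeds a fixed power of $N$.

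Replacing $\varepsilon$ by $\kappa\varepsilon$ on the right side of Condition 3.1, with $\kappa\ge1$, only multiplies our constants by $e^{O(\kappa)}$. Taking a single cell therefore also recovers dimension-free $L^1$ bounds with exponential constants.

**Sub-Gaussian marginals.** Werenski et al. (2023) prove the $L^1$ rate $n^{-1/6}$ for a variant of $\hat T$, with polynomial dependence on $1/\varepsilon$, and leave faster rates open. Corollary 4.2 gives $n^{-1/2}$ up to logarithms.

**Limit laws.** Harchaoui et al. (2024) prove a Gaussian limit for a different estimator, a weighted average over permutations, under square-integrability and spectral gap assumptions. They conjecture the same limit for $\hat\pi$. This was proved for smooth costs on compact sets (González-Sanz et al., 2022; see also Goldfeld et al., 2024) and for bounded costs (González-Sanz and Hundrieser, 2023). Theorem 4.3 needs neither restriction.

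For the quadratic cost and centered marginals, Jensen's inequality in the marginal constraints gives $p(x,y)\le K e^{\langle x,y\rangle/\varepsilon}$ for some finite $K$. So $p\in L^2$ for $\sigma$-sub-Gaussian marginals when $\varepsilon\ge\sigma^2$. It also holds for every $\varepsilon$ when one marginal is bounded and the other has all exponential moments.

## 5. Illustrative Examples

Two examples show what cannot be improved. In the first, every imbalance must travel through a long corridor.

**Proposition 5.1.** Let $k\ge1000$, $N=2k$ and $n\ge10^5k^3$. There is a problem with $\mathcal X=\mathcal Y$ of cardinality $N$ in which $\varphi=\mathbf 1\{x\ne y\}$ satisfies
$$\mathbb E\int\varphi\,d(\hat\pi-\pi)\ge\frac{k^{3/2}}{10\sqrt n}.$$
In the same problem, some $\mu'\ne\mu$ with $\nu'=\nu$ gives $\|\pi-\pi'\|\ge(N/3)\|\mu-\mu'\|$.

In the second example, a light atom between two clusters absorbs their sampling imbalance. A related mechanism underlies the lower bound of Pooladian et al. (2023) for unregularized maps.

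**Proposition 5.2.** Let $c(x,y)=(x-y)^2/2$ on $\mathbb R$. Suppose that $1/n\le M\le1/4$ and $R^2\ge2\varepsilon\log(100n)$. There are two pairs of marginals on $[0,R]$, each marginal having mass at most $2M$ away from $0$, such that every estimator $\tilde T$ satisfies
$$\max_{\text{two pairs}}\ \mathbb E\int|\tilde T-T|^q\,d\mu\ge\frac{R^q}{200}\sqrt{\frac Mn},\qquad q=1,2.$$

Take $R=1$, $M=1/4$ and $\varepsilon=1/(2\log(100n))$. Then no estimator has squared $L^2$ risk bounded by $\mathrm{poly}(1/\varepsilon)/n$, even on the unit interval.

Next fix $\varepsilon<\sigma^2/2$, and take $R^2=2\varepsilon\log(100n)$ and $M=e^{-R^2/\sigma^2}/4$. The marginals are $\sigma$-sub-Gaussian, and $M\ge1/n$ for large $n$. The minimax squared $L^2$ risk over this class is therefore at least a constant multiple of $n^{-1/2-\varepsilon/\sigma^2}$. Thus the uniform $n^{-1}$ rate of the compact theory fails for sub-Gaussian marginals.

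## 6. Discussion

Parametric rates for entropic couplings do not require a bounded dynamic range or a spectral gap, provided the error is measured in $L^1$. The iterates of Sinkhorn's algorithm are rescalings of the solution, so Theorem 3.2 also converts their marginal error into a bound on their distance from the optimal coupling.

Some questions remain. We do not know whether the logarithms in Corollary 4.2 are necessary. Proposition 5.1 concerns the plug-in estimator and a specially built cost, so the quadratic cost may admit a smaller power of $1/\varepsilon$. Finally, we have no limit law when $p\notin L^2$.

## References

Bong, H. and Rinaldo, A. (2022). Generalized results for the existence and consistency of the MLE in the Bradley-Terry-Luce model. *ICML*.

Chiarini, A., Conforti, G., Greco, G. and Tamanini, L. (2024). A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm. Preprint.

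Cuturi, M. (2013). Sinkhorn distances: Lightspeed computation of optimal transport. *NeurIPS*.

Deligiannidis, G., De Bortoli, V. and Doucet, A. (2024). Quantitative uniform stability of the iterative proportional fitting procedure. *Ann. Appl. Probab.*

Divol, V., Niles-Weed, J. and Pooladian, A.-A. (2025). Tight stability bounds for entropic Brenier maps. *IMRN*.

Eckstein, S. and Nutz, M. (2022). Quantitative stability of regularized optimal transport and convergence of Sinkhorn's algorithm. *SIAM J. Math. Anal.*

Genevay, A., Chizat, L., Bach, F., Cuturi, M. and Peyré, G. (2019). Sample complexity of Sinkhorn divergences. *AISTATS*.

Goldfeld, Z., Kato, K., Rioux, G. and Sadhu, R. (2024). Limit theorems for entropic optimal transport maps and Sinkhorn divergence. *Electron. J. Statist.*

González-Sanz, A. and Hundrieser, S. (2023). Weak limits for empirical entropic optimal transport: Beyond smooth costs. Preprint.

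González-Sanz, A., Loubes, J.-M. and Niles-Weed, J. (2022). Weak limits of entropy regularized optimal transport; potentials, plans and divergences. Preprint.

Harchaoui, Z., Liu, L. and Pal, S. (2024). Asymptotics of discrete Schrödinger bridges via chaos decomposition. *Bernoulli*.

Mena, G. and Niles-Weed, J. (2019). Statistical bounds for entropic optimal transport: Sample complexity and the central limit theorem. *NeurIPS*.

Nutz, M. (2021). *Introduction to Entropic Optimal Transport*. Lecture notes, Columbia University.

Pooladian, A.-A., Divol, V. and Niles-Weed, J. (2023). Minimax estimation of discontinuous optimal transport maps: The semi-discrete case. *ICML*.

Pooladian, A.-A. and Niles-Weed, J. (2021). Entropic estimation of optimal transport maps. Preprint.

Rigollet, P. and Stromme, A. J. (2025). On the sample complexity of entropic optimal transport. *Ann. Statist.*

Rockafellar, R. T. (1984). *Network Flows and Monotropic Optimization*. Wiley.

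Stromme, A. J. (2023). Minimum intrinsic dimension scaling for entropic optimal transport. Preprint.

Werenski, M., Murphy, J. M. and Aeron, S. (2023). Estimation of entropy-regularized optimal transport maps between non-compactly supported measures. Preprint.

## A. Proofs

Null sets are discarded without comment. By Condition 3.1, any Gibbs density $q$ satisfies
$$q(x,y)\,q(x',y')\le e\,q(x',y)\,q(x,y')\tag{3}$$
for $x,x'$ in the same cell and $y,y'\in\mathcal Y_0$.

### A.1 Proof of Theorem 3.2

Write $\delta_X=\|B_X-A_X\|$, $\delta_Y=\|B_Y-A_Y\|$ and $w(x,y)=e^{u(x)-v(y)}-1$. Let $A_x$ be the conditional law of $y$ given $x$ under $A$, and put
$$J_\pm(x)=\int w_\pm(x,y)\,dA_x(y).$$
Then $\|B-A\|=\int(J_++J_-)\,dA_X$ and $\delta_X=\int|J_+-J_-|\,dA_X$. Consequently,
$$\|B-A\|=\delta_X+2\int\min(J_+,J_-)\,dA_X.\tag{4}$$

Drop the cells of zero mass. Let $m_k$ be a median of $u$ on $C_k$ under $A_X$, and define
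$$C_k^+=C_k\cap\{u\ge m_k\},\qquad C_k^-=C_k\cap\{u\le m_k\}.$$
Each of these sets has at least half the mass of $C_k$. The sets
$$\Gamma_k^+=C_k^+\times\{v<m_k\},\qquad \Gamma_k^-=C_k^-\times\{v>m_k\}$$
are pairwise disjoint. Let $\Gamma$ be their union.

Take the proxy $G(t)=\sum_k\operatorname{sgn}(t-m_k)$. It is nondecreasing, $|G|\le N$, and $|G(u)-G(v)|\ge1$ on $\Gamma$. Identity (1) gives
$$\int_\Gamma|w|\,dA\le N(\delta_X+\delta_Y).\tag{5}$$

It remains to bound (4) using only pairs in $\Gamma$. Integrating (3) over $y'$ shows that $A_x\le eA_{x'}$ whenever $x,x'$ share a cell.

Let $x\in C_k^+$ and $x'\in C_k^-$. If $w(x,y)<0$, then $v(y)>u(x)\ge m_k\ge u(x')$. Hence
$$w_-(x,y)\le|w(x',y)|\,\mathbf 1\{v(y)>m_k\},$$
and therefore
$$J_-(x)\le e\int_{\{v>m_k\}}|w(x',y)|\,dA_{x'}(y).$$
Average over $x'\in C_k^-$ and integrate over $x\in C_k^+$. Since $A_X(C_k^+)\le2A_X(C_k^-)$, we obtain
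$$\int_{C_k^+}J_-\,dA_X\le2e\int_{\Gamma_k^-}|w|\,dA.$$

Similarly, if $x\in C_k^-$ and $x'\in C_k^+$, then $w_+(x,y)\le|w(x',y)|\,\mathbf 1\{v(y)<m_k\}$. This gives
$$\int_{C_k^-}J_+\,dA_X\le2e\int_{\Gamma_k^+}|w|\,dA.$$

Summing over $k$ yields $\int\min(J_+,J_-)\,dA_X\le2e\int_\Gamma|w|\,dA$. By (4) and (5),
$$\|B-A\|\le\delta_X+4eN(\delta_X+\delta_Y)\le12N(\delta_X+\delta_Y).\qquad\blacksquare$$

### A.2 Proof of Theorem 3.3

**(a)** Put $\delta=\|\mu-\mu'\|+\|\nu-\nu'\|$. Let $\mathcal X_0$ be the set where $\mu$ and $\mu'$ both have positive density with respect to $\mu+\mu'$, and define $\mathcal Y_0$ likewise.

Outside $\mathcal X_0$ the measures $\mu,\mu'$ are mutually singular, and the same holds for $\nu,\nu'$ outside $\mathcal Y_0$. So $\pi+\pi'$ has mass at most $\delta$ outside $\mathcal X_0\times\mathcal Y_0$.

The restrictions of $\pi$ and $\pi'$ to this rectangle are Gibbs and are rescalings of each other. Their two marginal differences add up to at most $3\delta$. Theorem 3.2 gives $\|\pi-\pi'\|\le36N\delta+\delta$.

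**(b)** We lift both problems to a common space, as in the shadow construction of Eckstein and Nutz (2022). Let $\gamma$ and $\gamma'$ be $W_1$-optimal couplings of $(\mu,\mu')$ and $(\nu,\nu')$. Write
$$W=W_1(\mu,\mu')+W_1(\nu,\nu'),\qquad \omega=LW/\varepsilon.$$
With $p'$ the density of $\pi'$, define measures on $\mathcal X^2\times\mathcal Y^2$ by
$$\Pi=p(x,y)\,\gamma\otimes\gamma',\qquad \Pi'=p'(x',y')\,\gamma\otimes\gamma'.$$
Both have marginals $\gamma$ and $\gamma'$. By Markov's inequality, each has mass at most $\omega$ outside the rectangle
$$\mathcal R=\{d(x,x')\le\varepsilon/L\}\times\{d(y,y')\le\varepsilon/L\}.$$

Let $t=(c(x,y)-c(x',y'))/\varepsilon$, and set $A=\mathbf 1_{\mathcal R}e^t\,\Pi$ and $B=\mathbf 1_{\mathcal R}\Pi'$. Then $A$ is Gibbs for the cost $c(x',y')$, and $B$ is a rescaling of $A$. Partitioning according to $x'$ gives $N$ cells.

On $\mathcal R$ we have $|t|\le2$, so $|e^t-1|\le3.2|t|$. Also $\int|t|\,d\Pi\le\omega$. Hence $\|A-\Pi\|\le4.2\omega$ and $\|B-\Pi'\|\le\omega$, so each marginal difference of $A$ and $B$ is at most $5.2\omega$. Theorem 3.2 gives
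$$\|\Pi-\Pi'\|\le12N\cdot10.4\,\omega+5.2\,\omega\le131N\omega.$$

Let $\bar\pi$ be the law of $(x',y')$ under $\Pi$. The law of $(x,y)$ under $\Pi$ is $\pi$, so $W_1(\pi,\bar\pi)\le W$. The product space has diameter at most $2D$, so $W_1(\bar\pi,\pi')\le D\|\Pi-\Pi'\|$. Adding the two bounds proves the claim. $\blacksquare$

### A.3 Proof of Theorem 4.1 and Corollary 4.2

Put $\tau=n^{-3}$, $\tilde p=p\,\mathbf 1_{\mathcal X_0\times\mathcal Y_0}$ and $A=p\cdot(\mu_n\otimes\nu_n)$. Let $\Omega$ be the event that all sample points lie in $\mathcal X_0$ and $\mathcal Y_0$. Then
$$\mathbb P(\Omega^c)\le n\tau,\qquad \int(p-\tilde p)\,d(\mu\otimes\nu)\le\tau.$$

We first prove a truncated form of a density estimate of Stromme (2023). Integrate (3), with $q=p$, over $(x',y')\in C_k\times\mathcal Y_0$. The marginal constraints give $p(x,y)\,\pi(C_k\times\mathcal Y_0)\le e$ on $C_k\times\mathcal Y_0$. Therefore
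$$\int\tilde p^{\,2}\,d(\mu\otimes\nu)\le eN.\tag{6}$$
For $Z_n(x)=n^{-1}\sum_j\tilde p(x,y_j)$, a bias-variance decomposition now yields
$$\mathbb E\int|Z_n-1|\,d\mu\le\sqrt{eN/n}+\tau.\tag{7}$$
The same bound holds with $x$ and $y$ exchanged.

**(a)** The quantity to bound is $\mathbb E\|\hat\pi-A\|$. On $\Omega$, Theorem 3.2 applies, and $\|\hat\pi_X-A_X\|=\int|Z_n-1|\,d\mu_n$. The two samples are independent, so (7) and its counterpart give
$$\mathbb E\big[\|\hat\pi-A\|\mathbf 1_\Omega\big]\le24N\big(\sqrt{eN/n}+\tau\big).$$
The contribution of $\Omega^c$ is at most $\mathbb P(\Omega^c)+\mathbb E[p(x_1,y_1)\mathbf 1_{\Omega^c}]\le2n\tau$. This proves (a).

**(b)** By (a), it suffices to compare $\int\varphi\,dA$ with $\int\varphi\,d\pi$. Replacing $p$ by $\tilde p$ in both changes the expected difference by at most $2\tau$.

The terms of $n^{-2}\sum_{i,j}(\varphi\tilde p)(x_i,y_j)$ are independent unless they share an index. By (6), this average has variance at most $2eN/n$. This proves (b).

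**(c)** Work first on $\Omega$, with $x\in\mathcal X_0$. Define probability vectors on $\{1,\dots,n\}$ by
$$\hat K_x(j)\propto e^{(\hat g(y_j)-c(x,y_j))/\varepsilon},\qquad K_x(j)\propto p(x,y_j),$$
and let $r_i=\|\hat K_{x_i}-K_{x_i}\|$.

Row $i$ of $\hat\pi$ is $\hat K_{x_i}/n$, and row $i$ of $A$ is $Z_n(x_i)K_{x_i}/n$. The difference of the row masses is at most the norm of the difference of the rows. Hence
$$n^{-1}\sum_ir_i\le2\|\hat\pi-A\|.$$

If $x$ and $x_i$ share a cell, then $\hat K_x$ and $K_x$ arise from $\hat K_{x_i}$ and $K_{x_i}$ by multiplying by a common vector $t\in[1,e]^n$ and normalizing. For probability vectors $Q,Q'$,
$$\Big\|\frac{tQ}{\langle t,Q\rangle}-\frac{tQ'}{\langle t,Q'\rangle}\Big\|\le\frac{2\|t(Q-Q')\|}{\langle t,Q\rangle}\le2e\|Q-Q'\|.$$
So on $C_k$ we have $\|\hat K_x-K_x\|\le d_k$, where $d_k=\min\{2,\ 2e\min_{x_i\in C_k}r_i\}$. It follows that
$$\int_{\mathcal X_0}\|\hat K_x-K_x\|\,d\mu\le\sum_k\mu(C_k)d_k\le4e\|\hat\pi-A\|+2\sum_k|\mu(C_k)-\mu_n(C_k)|.$$
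The last sum has expectation at most $\sqrt{N/n}$.

Let $S_n(x)=n^{-1}\sum_jy_j\tilde p(x,y_j)$. The mean of $y_j$ under $K_x$ is $S_n/Z_n$, which has norm at most $R$. Thus
$$|\hat T-T|\le R\|\hat K_x-K_x\|+R|1-Z_n|+|S_n-T|.$$
By (6) and Cauchy-Schwarz,
$$\mathbb E\int_{\mathcal X_0}|S_n-T|\,d\mu\le R\sqrt{eN/n}+R\sqrt\tau.$$
Together with (a) and (7), this bounds the contribution of $\Omega$ and $\mathcal X_0$ by $CRN^{3/2}/\sqrt n$.

For the remaining cases, use $|\hat T|\le\max_j|y_j|$ and $\|T\|_{L^2(\mu)}\le R$. On $\Omega$, the set $\mathcal X_0^c$ contributes at most $R(\tau+\sqrt\tau)$. Since $\mathbb E\max_j|y_j|^2\le nR^2$, the event $\Omega^c$ contributes at most $Rn\sqrt\tau+Rn\tau\le2R/\sqrt n$. This proves (c).

**The corollary.** Take $\mathcal X_0$ and $\mathcal Y_0$ to be the ball of radius $R$. The expression in Condition 3.1 equals $|\langle x-x',y-y'\rangle|$, so cells of diameter $\varepsilon/(2R)$ suffice. The ball is covered by at most $(1+8R^2/\varepsilon)^d$ balls of radius $\varepsilon/(4R)$. In the sub-Gaussian case, the excluded mass is at most $4e^{-R^2/\sigma^2}=n^{-3}$, and $\int|y|^2d\nu\le\sigma^2\log2\le R^2$. $\blacksquare$

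### A.4 Proof of Theorem 4.3

The operator $P$ is Hilbert-Schmidt and maps mean-zero functions to mean-zero functions. Its norm $s\le1$ on these functions is attained. If $s=1$, there are mean-zero functions of unit norm with $a_0(x)=b_0(y)$ for $\pi$-almost every $(x,y)$. Since $p>0$, both would be constant, which is impossible. So $s<1$, and (2) has a unique mean-zero solution.

For vectors in $\mathbb R^n$, let $\langle U,V\rangle_n=n^{-1}\sum_iU_iV_i$, with norm $\|\cdot\|_n$, and let $\bar U$ be the average entry. Write
$$p_{ij}=p(x_i,y_j),\qquad A_{ij}=p_{ij}/n^2,\qquad \hat\pi_{ij}=A_{ij}e^{z_{ij}},\qquad z_{ij}=u_i-v_j.$$
The marginal errors of $A$ are
$$\xi_i=n^{-1}\sum_jp_{ij}-1,\qquad \zeta_j=n^{-1}\sum_ip_{ij}-1.$$
We use two lemmas, proved in Appendix A.6.

**Lemma A.1.** We have $\|\xi\|_n+\|\zeta\|_n=O_P(n^{-1/2})$ and $\|\xi\|_\infty+\|\zeta\|_\infty=o_P(1)$. The matrix $Q=((p_{ij}-1)/n)_{i,j}$ has operator norm at most $s+o_P(1)$.

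**Lemma A.2.** For all real $t,t'$,
$$|t|=2|h(t)|+h(t)^2,\qquad (h(t)-h(t'))^2\le4(t-t')(e^{t-t'}-1).$$

*The size of the potentials.* This step follows Bong and Rinaldo (2022). Add a common constant to $u$ and $v$ so that the entrywise proxies $U=h(u)$ and $V=h(v)$ satisfy $\bar U+\bar V=0$. This is possible by continuity, and it leaves $z$ unchanged. Put $E^2=\|U\|_n^2+\|V\|_n^2$.

Since $\bar U\bar V\le0$, Lemma A.1 gives
$$\begin{aligned}\sum_{i,j}A_{ij}(U_i-V_j)^2&=\langle1+\xi,U^2\rangle_n+\langle1+\zeta,V^2\rangle_n-2\bar U\bar V-2\langle U,QV\rangle_n\\&\ge(1-s-o_P(1))E^2.\end{aligned}$$
By Lemma A.2 and identity (1) with $G(t)=t$, the left side is at most
$$4\big(\langle\zeta,v\rangle_n-\langle\xi,u\rangle_n\big)\le8\big(\|\xi\|_n+\|\zeta\|_n\big)E+4\big(\|\xi\|_\infty+\|\zeta\|_\infty\big)E^2.$$
Hence $E=O_P(n^{-1/2})$. Every entry of $U$ and $V$ is bounded in absolute value by $\sqrt nE=O_P(1)$. The identity in Lemma A.2 then gives
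$$\|u\|_n+\|v\|_n=O_P(n^{-1/2}),\qquad \max_{i,j}|z_{ij}|=O_P(1).\tag{8}$$

*Linearization.* Fix $\eta>0$. Choose bounded mean-zero $a',b'$ with $\|a-a'\|_2+\|b-b'\|_2\le\eta$, and let
$$H=\big(\varphi-\theta-a'(x)-b'(y)\big)\,p\in L^2(\mu\otimes\nu).$$
By (2), $\int H\,d\nu=(a-a')+P(b-b')$, which has $L^2$ norm at most $\eta$. The same bound holds for $\int H\,d\mu$, and $H$ has mean zero.

Write $H_{ij}=H(x_i,y_j)$. The marginal constraints on $\hat\pi$ give
$$\int\varphi\,d\hat\pi-\theta=\int a'd\mu_n+\int b'd\nu_n+\frac1{n^2}\sum_{i,j}H_{ij}\big[1+z_{ij}+(e^{z_{ij}}-1-z_{ij})\big].$$
We treat the three terms in the bracket in turn.

1. The first has mean zero and variance at most $2\eta^2/n+\|H\|_2^2/n^2$.

2. The second equals $\langle\alpha,u\rangle_n-\langle\beta,v\rangle_n$, where $\alpha$ and $\beta$ are the row and column averages of $(H_{ij})$. Both $\mathbb E\|\alpha\|_n^2$ and $\mathbb E\|\beta\|_n^2$ are at most $\eta^2+\|H\|_2^2/n$.

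3. The third is at most $e^{\max|z_{ij}|}\rho_n(\|u\|_n^2+\|v\|_n^2)$ in absolute value, where $\rho_n$ is the largest row or column average of $(|H_{ij}|)$.

We claim that $\rho_n=o_P(\sqrt n)$. The $i$th row average equals $\int|H(x_i,y)|\,d\nu(y)$ plus a centered error. The first part is a square-integrable function of $x_i$, so its maximum over $i$ is $o_P(\sqrt n)$. The sum of the squared errors has expectation at most $\|H\|_2^2$, so their maximum is $O_P(1)$. Columns are treated in the same way.

Combining these bounds with (8), we find
$$\sqrt n\Big(\int\varphi\,d\hat\pi-\theta-\int a\,d\mu_n-\int b\,d\nu_n\Big)=\eta\,O_P(1)+o_P(1),$$
where the $O_P(1)$ factor is tight uniformly in $\eta$. Letting $\eta\downarrow0$ proves the expansion, and the central limit theorem gives the limit law. $\blacksquare$

### A.5 Proofs of Propositions 5.1 and 5.2

**Proposition 5.1.** Take vertices $\ell_1,\dots,\ell_k,s_1,\dots,s_k$, with arcs $\ell_j\to s_1$, $s_i\to s_{i+1}$ and $s_k\to\ell_j$. Let $\mu=\nu$ be uniform and $\varepsilon=1$. The cost is $0$ on the diagonal, $t$ on arcs, and $t^2$ elsewhere. We let $t\to\infty$.

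Every coupling has relative entropy at most $\log(2k)$ with respect to the product of its marginals. Comparison with the diagonal coupling therefore gives $\pi(x\ne y)\to0$.

Consider marginals $\mu',\nu'$ within $1/(4k)$ of $\mu$ in norm, and put $\Delta=\mu'-\nu'$. The graph is strongly connected, so the excess $\Delta_+$ can be routed to $\Delta_-$ along simple directed paths. The resulting outflow of any vertex is at most $\|\Delta\|/2\le1/(4k)\le\min\mu'$. Placing the remaining mass on the diagonal gives a coupling of cost at most $t$. Hence every limit point of the optimal coupling $\pi'$ is supported on the diagonal and the arcs.

In such a coupling, the flow into $s_1$ is at least $S=\sum_j\Delta(\ell_j)_+$. The flow out of $s_i$ is then at least $S+\Delta(\{s_1,\dots,s_i\})$. Thus
$$\liminf_{t\to\infty}\pi'(x\ne y)\ge kS-\sum_{i=1}^k|\Delta(\{s_1,\dots,s_i\})|.\tag{9}$$
Moving mass $1/(8k)$ from $\ell_2$ to $\ell_1$ in $\mu$ gives $\liminf_t\|\pi-\pi'\|\ge k\|\mu-\mu'\|$. This proves the second claim for large $t$.

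For the first claim, take $(\mu',\nu')=(\mu_n,\nu_n)$. Since $\mathbb E\|\mu_n-\mu\|^2\le2k/n$, the closeness requirement fails with probability at most $64k^3/n$.

The variable $Y=n\Delta(\ell_j)$ is a sum of $n$ independent symmetric variables in $\{-1,0,1\}$. Its variance $V$ lies in $[n/(2k),n/k]$, so $V\ge1$ and $\mathbb EY^4\le4V^2$. Hölder's inequality gives $\mathbb E|Y|\ge\sqrt V/2$. It follows that
$$\mathbb ES\ge\tfrac16\sqrt{k/n},\qquad \mathbb ES^2\le k/n.$$
Each term of the sum in (9) has expectation at most $n^{-1/2}$. By (9), Fatou's lemma and Cauchy-Schwarz,
$$\liminf_{t\to\infty}\mathbb E\,\hat\pi(x\ne y)\ge\frac{k^{3/2}}{\sqrt n}\Big(\frac16-8\sqrt{\frac{k^3}n}-\frac1{\sqrt k}\Big)>\frac{k^{3/2}}{10\sqrt n}.$$
Any sufficiently large $t$ now works for both claims. $\blacksquare$

**Proposition 5.2.** Put $m=\sqrt{M/n}$, so that $1/n\le m\le M$. Let $\mu$ have masses $1-M-m$, $m$ and $M$ at $0$, $R/2$ and $R$. For $\vartheta\in\{1/4,3/4\}$, let $\nu_\vartheta$ have mass $M+\vartheta m$ at $R$ and the rest at $0$.

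Write $\Lambda(t)=1/(1+e^{-t})$ and $\ell=R^2/(2\varepsilon)$, so that $e^{-\ell}\le m/100$. The conditional probabilities of $y=R$ at the three atoms of $\mu$ are $\Lambda(t-\ell)$, $\Lambda(t)$ and $\Lambda(t+\ell)$, for some real $t$. The marginal constraint reads
$$m\Lambda(t)+(1-M-m)\Lambda(t-\ell)-M\Lambda(-t-\ell)=\vartheta m.$$
The left side increases with $t$. It is at least $0.385m$ at $t=\log(2/3)$, and at most $0.615m$ at $t=\log(3/2)$. So $T(R/2)=R\Lambda(t)$ is below $0.4R$ when $\vartheta=1/4$, and above $0.6R$ when $\vartheta=3/4$.

The two laws of the data have relative entropy at most $nm^2/(2M)=1/2$. By Pinsker's inequality, the minimum of their densities integrates to at least $1/2$. Le Cam's two-point argument then shows that, for one value of $\vartheta$,
$$\mathbb E|\tilde T(R/2)-T(R/2)|^q\ge\tfrac12(0.1R)^q\ge R^q/200.$$
Multiplying by $\mu(\{R/2\})=m$ completes the proof. $\blacksquare$

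### A.6 Proofs of Lemmas

**Lemma A.1.** Conditioning on $x_i$ gives $\mathbb E\|\xi\|_n^2\le\|p\|_2^2/n$.

For the maximum, split $p=\min(p,K)+(p-K)_+$ and center each part conditionally on $x_i$. The bounded part contributes $o_P(1)$ to $\|\xi\|_\infty$, by Hoeffding's inequality and a union bound. For the other part, the sum over $i$ of the squared contributions has expectation at most $\|(p-K)_+\|_2^2$. This tends to zero as $K\to\infty$. The same argument applies to $\zeta$.

Finally, take the singular value expansion $p-1=\sum_ks_ka_k(x)b_k(y)$, in which $s_k\le s$ and $\sum_ks_k^2<\infty$. The empirical Gram matrices of the first $r$ singular functions converge to the identity. So the first $r$ terms contribute a matrix of operator norm at most $s+o_P(1)$ to $Q$. The remaining terms contribute a matrix with expected squared Frobenius norm $\sum_{k>r}s_k^2$. Letting $r\to\infty$ proves the claim. $\blacksquare$

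**Lemma A.2.** The identity follows from $(1+|h(t)|)^2=1+|t|$.

For the inequality, put $z=t-t'$. The function $h$ is odd, and it is increasing and concave on $[0,\infty)$. Hence $|h(t)-h(t')|\le h(|z|)$ when $t,t'$ have the same sign, and $|h(t)-h(t')|\le2h(|z|)$ otherwise. Moreover,
$$h(z)^2=\frac{z^2}{(1+\sqrt{1+|z|})^2}\le\frac{z^2}{1+|z|}\le|z|\big(1-e^{-|z|}\big)\le z(e^z-1).\qquad\blacksquare$$
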